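# Absence of Ferromagnetism in Randomly Pinned Spin-Density Waves with Nearest-Neighbor Alloy Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $XY$ model with random $p$-fold anisotropy of fixed strength $D$, which for $p=2$ describes a randomly pinned spin-density wave. Monte Carlo data have suggested that this model has a ferromagnetic phase in three dimensions. We prove that there is no such phase if the nearest-neighbor exchange constants have a bounded distribution with infinite support, however narrow. In dimensions $d=2,3,4$, the magnetization and all its higher harmonics vanish for every $T>0$, every finite $D\ne0$ and every $p\ge2$. The exchange is isotropic and strictly nearest-neighbor, and the pinning potential has a single harmonic. The Aizenman–Wehr theorem does not give this result, because the disorder is not conjugate to the magnetization. The main step is to show that the mean free energy of a finite region nevertheless controls all correlations allowed by the symmetry. For exactly constant exchange we obtain a weaker conclusion: ferromagnetism would require local thermal averages to have no limit as the applied field is removed.

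## I. INTRODUCTION

A spin-density wave in an easy-axis material is described by a local phase, which nonmagnetic impurities pin modulo $\pi$. Its standard lattice model is the two-component version of the random anisotropy model of Harris, Plischke and Zuckermann [1]. We consider the $p$-fold generalization on $\mathbb Z^d$,

$$
H=-\sum_{\langle xy\rangle}J_{xy}\cos(\phi_x-\phi_y)-\frac D2\sum_x\cos p(\phi_x-\theta_x).\tag{1}
$$

The $\phi_x$ are dynamical angles. The quenched angles $\theta_x$ are independent and uniform on the circle. The nearest-neighbor couplings $J_{xy}$ are independent, identically distributed and independent of $\theta$, with $|J_{xy}|\le J_{\max}$. Each sample has a ${\bf Z}_p$ symmetry, generated by shifting all $\phi_x$ by $2\pi/p$.

Fisch [2] simulated a twelve-state version of Eq. (1) with $d=3$, $p=2$ and constant exchange $J$, on lattices of side up to 64. His finite-size scaling analysis indicated a transition into a ferromagnetic phase when $D/J$ is not very large.

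In an alloy, the impurities which pin the phase also perturb the exchange. We call the exchange distribution *spread* if its support is infinite. For example, $J_{xy}$ may equal $J$ with probability $1-\varepsilon$ and be uniform on $[J-\varepsilon,J+\varepsilon]$ otherwise, for any $\varepsilon>0$. In this work we prove that a spread distribution excludes ferromagnetism at all $T>0$ and all finite $D\neq0$.

## II. RANDOM PINNING EFFECTS

Imry and Ma [3] compared a twist energy of order $L^{d-2}$ with a pinning energy of order $L^{d/2}$. They concluded that a random field destroys continuous order for $d\le4$. Pelcovits, Pytte and Rudnick [4] reached the same conclusion for random anisotropy by nonrigorous methods. The functional renormalization group predicts quasi-long-range order in $4-\epsilon$ dimensions [5,6]. Fisch [2] questioned the assumed twist energy. A later review by Ruiz-Lorenzo, Dudka and Holovatch [7] describes the low-temperature phase of these magnets as still controversial.

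The closest rigorous work is that of Aizenman and Wehr [8], made quantitative by Dario, Harel and Peled [9]. Their theorems control the observable to which the disorder couples. In Eq. (1) the axes couple to $e^{ip\phi}$, and its vanishing does not force that of $e^{i\phi}$. For $p=2$, a spin uniformly distributed on a half circle has zero second harmonic and magnetization $2/\pi$. Ref. [2] is therefore right that the Aizenman–Wehr theorem leaves the question open. Random exchange does not by itself help, since it couples to a rotation-invariant quantity.

To detect the magnetization one needs products such as $e^{i\phi_x}e^{i\phi_y}$ at large separation, and these are not conjugate to any parameter of Eq. (1). Derivatives of the mean free energy give only disorder averages of *truncated* correlations. The full correlations cannot be recovered from these in the usual way if the local state depends chaotically on distant disorder, as it may in a spin glass [10].

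Our proof makes no assumption about such chaos. Its first part, Sec. III B, adapts the argument of Ref. [8] and shows that the conditional mean free energy is invariant under rotation of the axes. The new part, Secs. III C–E, extends this invariance to arbitrary ${\bf Z}_p$-symmetric perturbations. It rests on a phenomenon known from Osgood's example [11]: a transcendental family with few parameters may satisfy no analytic relation in a space of much larger dimension. We construct such a family within Eq. (1).

## III. RIGOROUS RESULTS

Throughout, $d\in\{2,3,4\}$, $p\ge2$, $0<|D|<\infty$ and $0<\beta=1/T<\infty$. Fix an integer $q\ge1$. For a cube $\Lambda$ of side $L$, put

$$
M_\Lambda=L^{-d}\sum_{x\in\Lambda}e^{iq\phi_x}.
$$

The magnetization is the case $q=1$. Angle brackets denote thermal averages and $\mathbb E$ denotes the disorder average.

**Theorem 1.** *If the exchange distribution is spread, then $\mathbb E\langle|M_\Lambda|^2\rangle\to0$ as $L\to\infty$. This holds for periodic, free or fixed boundary conditions, even if the boundary spins depend on the disorder.*

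To state the second result, add the term $-h\sum_x\cos(q\phi_x-u)$ to $H$. The limit

$$
f(h)=\lim_{L\to\infty}(\beta L^d)^{-1}\log Z
$$

exists in probability and in mean, by the usual subdivision into cubes. Boundary conditions change $\log Z$ by only $O(L^{d-1})$. The function $f$ is nonrandom and convex. It does not depend on $u$, because the axes are uniformly distributed. Let $m=f'(0^+)\ge0$.

Take $u=0$ and periodic cubes centered at the origin, all using the same infinite sample. Call a sequence $h_n\downarrow0$, $L_n\to\infty$ *admissible* if $\mathbb E\langle\cos q\phi_0\rangle_n\to m$. Such sequences exist by convexity: choose $h_n$ where $f$ is differentiable, and then choose $L_n$ large.

**Theorem 2.** *Let $J_{xy}=J\neq0$ be constant. If $m>0$, there is no admissible sequence along which the thermal averages of all continuous local observables converge in probability.*

### A. Reduction to rotation invariance

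**Lemma 1.** *At $h=0$, for every $\varepsilon>0$,*

$$
\mathbb E\sup_{\rm b.c.}\big\langle\mathbf 1\{|M_\Lambda|>m+\varepsilon\}\big\rangle\to0 .
$$

*Proof.* Choose $h>0$ with $f(h)-f(0)<h(m+\varepsilon/4)$. By Markov's inequality, the zero-field probability that ${\rm Re}(e^{-iu}M_\Lambda)\ge m+\varepsilon/2$ is at most

$$
e^{-\beta h(m+\varepsilon/2)L^d}\,Z(h,u)/Z(0).
$$

This tends to zero in probability, uniformly in the boundary condition. Finitely many values of $u$ cover the event in the lemma. ∎

It therefore suffices to prove $m=0$. Fix an admissible sequence. After passing to a subsequence, the disorder-averaged states converge to a translation-invariant state $\bar\mu$.

We have $\bar\mu({\rm Re}\,M_\Lambda)=m$. Conditioning on the spins outside $\Lambda$ and using Lemma 1 gives $\bar\mu(|M_\Lambda|>m+\varepsilon)\to0$. Hence $M_\Lambda\to m$ in $\bar\mu$-probability, and $\bar\mu(M_\Lambda^p)\to m^p$.

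The observable $M_\Lambda^p$ is ${\bf Z}_p$-invariant, and a rotation by $\alpha$ multiplies it by $e^{ipq\alpha}$. So $m=0$ follows if

$$
\bar\mu\big(O(\cdot+\alpha)\big)=\bar\mu(O)\tag{2}
$$

for every $\alpha$ and every continuous, local, ${\bf Z}_p$-invariant $O$.

### B. The conditional mean free energy

Let $\omega_x$ consist of $\theta_x$ and the $d$ couplings leaving $x$ in the positive directions. Write $\omega^\alpha$ for the disorder with $\alpha$ added to every axis. With $F_n=\log Z_n$, define for finite $V$

$$
g_V^n(\omega_V)=\mathbb E[F_n\mid\omega_V]-\mathbb EF_n .
$$

These functions are Lipschitz in each variable, uniformly in $n$ and $V$. Along a further subsequence they converge uniformly, for every $V$, to functions $g_V$. The limits are translation covariant and satisfy $\mathbb E[g_V\mid\omega_U]=g_{V\cap U}$.

**Lemma 2.** *For any bounded exchange distribution, $g_V(\omega^\alpha)=g_V(\omega)$ on the support of the disorder.*

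*Proof.* Let $V$ be a cube of side $R$. Choose $\chi:\mathbb Z^d\to[0,1]$ equal to 1 on $V$, supported in the concentric cube of side $3R$, and with $|\chi_x-\chi_y|\le1/R$ on bonds. Shifting axes outside $V$ does not change their law, so

$$
\mathbb E[F_n(\theta+s\chi)\mid\omega_V]=g^n_V(\omega^s)+\mathbb EF_n .
$$

After the substitution $\phi\to\phi+s\chi$, only the exchange and field terms depend on $s$. Thus

$$
\partial_s^2F_n=\beta^2{\rm Var}(\partial_sH)-\beta\langle\partial_s^2H\rangle\ge-c_1(R^{d-2}+h_nR^d).
$$

A $2\pi$-periodic function with second derivative at least $-K$ has first derivative at most $2\pi K$ in absolute value. Fix $\alpha$ and put $W_V(\omega)=g_V(\omega^\alpha)-g_V(\omega)$. Letting $n\to\infty$, we obtain for cubes

$$
|W_V|\le c_2R^{d-2}.\tag{3}
$$

The $W_V$ have mean zero and obey the same consistency relation as the $g_V$. Fix a cube $B$, and put $w=W_B$ and $\sigma^2=\mathbb Ew^2$. As $V\supset B$ increases, $W_V-W_{V\setminus B}$ is a bounded martingale. Its limit $\Delta$ satisfies

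$$
\mathbb E[\Delta\mid\omega_V]=W_V-W_{V\setminus B},\qquad \mathbb E[w\Delta]=\sigma^2 .
$$

Tile a large cube $V$ by $N$ translates $B_i$ of $B$, and let $w_i,\Delta_i$ be the translated functions. Fix $A>0$. For $0\le s\le A/\sqrt N$ and large $N$, the product $P_s=\prod_i(1+sw_i)$ is a probability density. Let $P_s^{(i)}$ omit its $i$th factor. Neither $P_s^{(i)}$ nor $W_{V\setminus B_i}$ depends on $\omega_{B_i}$, so

$$
\frac d{ds}\mathbb E[P_sW_V]=\sum_i\mathbb E\big[P_s^{(i)}w_i\Delta_i\big].
$$

Each summand tends to $\sigma^2$, uniformly in $i$ and $s$. To see this, approximate $w\Delta$ in $L^2$ by a bounded local function. The resulting error is uniformly small because $\|P_s^{(i)}\|_2^2\le e^{A^2\sigma^2}$. Against a local function, only boundedly many factors of $P^{(i)}_s$ matter, and these tend uniformly to 1.

Integrating up to $s=A/\sqrt N$ gives

$$
\sup|W_V|\ge A\sqrt N\,(\sigma^2+o(1)).
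$$

For $d\le4$, Eq. (3) bounds the left side by $c_2\sqrt{|B|N}$. Since $A$ is arbitrary, $\sigma=0$. Consistency and continuity give the claim for all $V$. ∎

### C. Analytic continuation in a cavity

For an integer $a$, put $a^*=a-1$ if $a\ge1$ and $a^*=-a$ otherwise. The *level* of a site $x$ is $\sum_ix_i^*$. The lattice splits into $2^d$ orthants, each a copy of $\mathbb N^d$ with $\mathbb N=\{0,1,\dots\}$, in which the level is the sum of the coordinates.

Let $\Omega$ be the set of sites of level at most $\ell$, and $\Gamma$ the set of level exactly $\ell$. The bonds leaving $\Omega$ start on $\Gamma$, and there are $d|\Gamma|$ of them. We denote their couplings by $K_{xy}$, and the exterior spins which they reach by $\tau_y$.

Remove $\Omega$ and all bonds meeting it from the $n$th system. Let $\nu$ be the thermal distribution of $\tau$ in what remains. This random measure is independent of the removed disorder. Along a subsequence its law converges, for every $\ell$, to a law $\kappa$. Fix $\alpha$, let $\kappa^\alpha$ be the image of $\kappa$ under $\tau\to\tau-\alpha$, and put $\lambda=\kappa^\alpha-\kappa$.

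For a measure or distribution $\rho$ in the angles on $\Gamma$, define

$$
z_{\rho,K}(\tau)=\rho(e_{K,\tau}),\qquad e_{K,\tau}(\phi)=\exp\Big[\beta\sum K_{xy}\cos(\phi_x-\tau_y)\Big].
$$

When $z_{\rho,K}>0$, define

$$
Q(\rho,K)=\int\lambda(d\nu)\,\log\nu(z_{\rho,K}).
$$

Let $H_\Omega$ contain the terms of Eq. (1) which lie inside $\Omega$, and let $\rho_{\theta,J}$ be the marginal on $\Gamma$ of $e^{-\beta H_\Omega}d\phi$. Up to $O(h_n|\Omega|)$, the quantity $F_n$ is $\log\nu(z_{\rho_{\theta,J},K})$ plus a term independent of the removed disorder. Rotating the axes in $\Omega$ by $\alpha$ is equivalent to rotating $\tau$ by $-\alpha$. Lemma 2 therefore gives

$$
Q(\rho_{\theta,J},K)=0\tag{4}
$$

for all axes, and for all couplings in the support of the exchange distribution.

The left side is real analytic in each coupling, and a bounded infinite set has an accumulation point. Treating one coupling at a time, we find that Eq. (4) holds for *all real* $J$ and $K$. This is the only use of the spread hypothesis.

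Now regard $\rho$ as a complex linear functional on trigonometric polynomials. For $\rho(1)\neq0$, expand

$$
\int\lambda(d\nu)\log\big[\nu(z_{\rho,K})/\rho(1)\big]
$$

as a formal power series in $K$. A coefficient of degree $n\geq1$, multiplied by $\rho(1)^n$, is a homogeneous polynomial in finitely many Fourier coefficients of $\rho$.

Let $\mathcal S$ denote averaging over the $p$ global ${\bf Z}_p$ rotations. Define $\mathcal Z$ to be the set of all functionals $\rho$ such that every one of these polynomials vanishes at $\mathcal S\rho$. By Eq. (4), $\mathcal Z$ contains every $\rho_{\theta,J}$. It has three further properties.

- **(Z1)** $\mathcal Z$ is closed under scalar multiplication and under convergence of Fourier coefficients.
- **(Z2)** Suppose the Fourier coefficients of $\rho_s$ are entire in $s\in\mathbb C^n$. If $\rho_s\in\mathcal Z$ on a nonempty open subset of $\mathbb R^n$, then $\rho_s\in\mathcal Z$ for all $s\in\mathbb C^n$.
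- **(Z3)** If $\rho\in\mathcal Z$ is a real distribution and $z_{\mathcal S\rho,tK}>0$ for $0\le t\le1$, then $Q(\mathcal S\rho,K)=0$.

The first two hold because $\mathcal Z$ is defined by homogeneous polynomials. For the third, $Q(\mathcal S\rho,tK)$ is real analytic on $0\le t\le1$. Its Taylor series at $t=0$ vanishes, including the constant term, since $\lambda$ has total mass zero.

The following statement is the core of the proof.

**Proposition.** *Fix $c_0>0$ and let $k=\lceil c_0|\Gamma|\rceil$. For large $\ell$, every functional of the form*

$$
f\mapsto\sum_{|a|\le k}c_a\,\partial^af(0)
$$

*belongs to $\mathcal Z$. Here $a$ is a multi-index for the angles on $\Gamma$.*

### D. Proof of the Proposition

We choose special couplings in $\Omega$ and apply (Z1) and (Z2) repeatedly. Couplings which are not mentioned are set to zero. Sites which are not used contribute only a positive constant.

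#### 1. Geometry

A *quadrant* is a set $a+\mathbb Ne_i+\mathbb Ne_j\subset\mathbb N^d$ with $i\neq j$. Its *depth* is $\ell$ minus the level of $a$.

**Lemma 3.** *For large $\ell$, the sites of level $\ell$ in $\mathbb N^d$ are covered by disjoint quadrants of depth at least $\ell/10$.*

*Proof.* For $d=2$, use $\mathbb N^2$ itself.

For $d=3$, choose integers $t_1,t_2,t_3\ge\lfloor\ell/3\rfloor$ with sum $\ell+1$. At level $\ell$, some coordinate satisfies $x_i\ge t_i$ and some other satisfies $x_j<t_j$. Hence the three disjoint sets

$$
U_i=\{x_i\ge t_i,\ x_{i-1}<t_{i-1}\},\qquad i\bmod3,
$$

cover that level. Fixing $x_{i-1}$ divides $U_i$ into quadrants of depth at least $t_{i+1}$.

For $d=4$, apply the same construction to the three quantities $x_1$, $x_2$ and $x_3+x_4$.

- Fixing $x_3$ and $x_4$ divides $U_1$ into quadrants.
- Fixing $x_1$ divides $U_2$ into translates of $\mathbb N^3$.
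- For fixed $x_2$, the set $U_3$ consists of one translate of $\mathbb N^3$, where $x_3\ge t_3$, and one quadrant for each value $x_3<t_3$.

All these pieces have depth at least $\lfloor\ell/3\rfloor$. Apply the case $d=3$ to the three-dimensional pieces. ∎

Choose integers $s$ and $n_0$, both $O(\log\ell)$, with

$$
(2p)^s>k,\qquad 2^{\lfloor(n_0-1)/2\rfloor}>k,
$$

and put $b=2s+1$. Apply Lemma 3 in every orthant, and consider one quadrant, of depth $N$. Number its sites of level $\ell-t$ by $a=0,\dots,N-t$. A site numbered $a$ is adjacent to the sites numbered $a$ and $a+1$ on the next higher level.

Since $N\ge\ell/10$, we can discard $b$ sites of level $\ell-1$ so that the remainder form $b+1$ blocks of at least $n_0$ consecutive sites. A block $u_1,\dots,u_n$ and its neighbors $x_0,\dots,x_n$ of level $\ell$ in the quadrant form a *zigzag*. The zigzags are disjoint and cover $\Gamma$.

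Number the blocks $j=0,\dots,b$ in order. From site $a$ of block $j$, draw the path which visits site $a-\min(j,t)$ of level $\ell-1-t$, for $t=0,\dots,b$. We call it a *column*. It stays in the quadrant because $j\le a\le N-1-(b-j)$. Columns are disjoint, because successive blocks are separated by a discarded site and their shifts differ by at most one. Divide each column into $s+1$ consecutive pairs of sites.

Finally, consider the sites of level at most $\ell-b-2$. Take a unit square of level zero and divide it into two pairs of neighbors, the *probe* and the *anchor*. The remaining sites form a connected set, the *hub*. The probe is adjacent to the anchor and to the hub. Every column ends next to the hub.

#### 2. Rigid clusters

Call the hub and each of the pairs a *cluster*. Send the couplings inside each cluster to $+\infty$ and normalize, using (Z1). Each cluster becomes a single spin $\psi$, with weight

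$$
\exp{\rm Re}(Ae^{ip\psi}),\qquad A=\frac{\beta D}2\sum_{x\in\rm cluster}e^{-ip\theta_x}.
$$

A cluster has at least two sites and $D\ne0$, so $A$ fills a disc as the axes vary. By (Z2), we may give each cluster the weight $\exp(a\cos p\psi+a'\sin p\psi)$ with arbitrary complex $a,a'$. The couplings between adjacent clusters may likewise be complex.

For the anchor, take $a'=0$ and $a\to+\infty$. Its angle is then restricted to multiples of $2\pi/p$. All other factors are ${\bf Z}_p$-invariant, and membership in $\mathcal Z$ depends only on $\mathcal S\rho$. We may therefore fix the anchor at angle 0.

The column pairs and the hub form a tree $\mathcal T$. Its edges run along the columns and from the last pair of each column to the hub.

Give the sites of $\Gamma$ arbitrary real axes, and give the zigzag bonds arbitrary real couplings. For a configuration $\psi$ on $\mathcal T$, the Boltzmann factors of these sites and bonds define a positive measure $\Psi_\psi$ in the angles on $\Gamma$.

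#### 3. Independent weights for the critical points

On any finite tree, consider

$$
\Phi(\psi)=\sum_v\cos p(\psi_v-\vartheta_v)+\sum_{\langle vv'\rangle}c_{vv'}\cos(\psi_v-\psi_{v'}),
$$

with real $\vartheta$ and small real $c$. By compactness and the implicit function theorem, all critical points are nondegenerate and analytic in $(\vartheta,c)$. We label them $\psi^j$, with $j_v\in\{0,\dots,2p-1\}$, so that $\psi_v^j=\vartheta_v+\pi j_v/p$ at $c=0$.

Suppose that $c_{vv'}$ is the only nonzero coupling at $v$. The equation $\partial\Phi/\partial\psi_v=0$ then gives

$$
\psi_v^j=\vartheta_v+\frac{\pi j_v}p+\frac{(-1)^{j_v}c_{vv'}}{p^2}\sin\Big(\psi_{v'}^j-\vartheta_v-\frac{\pi j_v}p\Big)+O(c_{vv'}^2).\tag{5}
$$

On the right, $\psi_{v'}^j$ is evaluated at $c_{vv'}=0$, where it does not depend on $\vartheta_v$.

**Lemma 4.** *Fix a vertex $v$. For almost all $(\vartheta,c)$, the numbers $\cos\psi_v^j$ are distinct for distinct $j$. The same holds for $\sin\psi_v^j$.*

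*Proof.* We first show, by induction on the size of the tree, that $e^{i\psi_v^j}$ and $e^{i\psi_v^{j'}}$ are different functions of $(\vartheta,c)$ when $j\ne j'$.

If $j_v\ne j'_v$, they differ at $c=0$. Otherwise $j$ and $j'$ differ on the branch attached to some neighbor $v'$ of $v$. Suppose the two functions were equal. Then the sine terms in Eq. (5) would agree for every $\vartheta_v$. This would give $e^{i\psi_{v'}^j}\equiv e^{i\psi_{v'}^{j'}}$ on that branch, contrary to the induction hypothesis.

By analyticity, identical cosines or identical sines would now require $\psi_v^j+\psi_v^{j'}$ to be constant. This is false at $c=0$. Finally, a nonzero analytic function vanishes only on a null set. ∎

**Lemma 5.** *For the tree $\mathcal T$, all $\vartheta$ and all small $c$, every complex linear combination of the measures $\Psi_{\psi^j}$ belongs to $\mathcal Z$.*

*Proof.* By Lemma 4 and (Z1), we may assume that the numbers $\cos\psi^j_{\rm hub}$ are distinct and different from $\pm1$.

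Give the tree the weight $e^{iX\Phi}$. Give the probe, whose angle we call $\phi$, the weight

$$
\exp\big\{iY[\cos(\phi-\psi_{\rm hub})+t\cos\phi]\big\},\qquad0<t<1.
$$

The second term is the coupling to the anchor. Step 2 allows both choices. Integrating out the probe gives $2\pi\mathcal J_0(Y|e^{i\psi_{\rm hub}}+t|)$, where $\mathcal J_0$ is the Bessel function.

Multiply by $X^{|\mathcal T|/2}$, and let $X\to\infty$ along a sequence on which all the phases $e^{iX\Phi(\psi^j)}$ converge. The stationary phase formula and (Z1) give

$$
\sum_jC_j\,\mathcal J_0\big(YR_j(t)\big)\,\Psi_{\psi^j}\in\mathcal Z,\qquad R_j(t)=\big(1+t^2+2t\cos\psi^j_{\rm hub}\big)^{1/2}.\tag{6}
$$

The constants $C_j$ are nonzero and do not depend on $Y$ or $t$.

Each function $R_j$ has branch points which no other one shares, so these functions are linearly independent. A nontrivial integer combination of them has only countably many zeros. We can therefore fix $t$ so that the numbers $R_j=R_j(t)$ are linearly independent over $\mathbb Q$.

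By Kronecker's theorem, for any angles $\eta_j$ there is a sequence $Y\to\infty$ along which $YR_j-\pi/4\to\eta_j\pmod{2\pi}$ for every $j$. Multiply Eq. (6) by $\sqrt Y$ and use

$$
\mathcal J_0(x)=\sqrt{2/(\pi x)}\,\big[\cos(x-\pi/4)+O(1/x)\big].
$$

We obtain $\sum_jC_jR_j^{-1/2}\cos\eta_j\,\Psi_{\psi^j}\in\mathcal Z$. The vector $(\cos\eta_j)_j$ fills a cube, so (Z2) gives the whole complex span. ∎

#### 4. From critical points to derivatives

Apply Lemma 5 with the couplings between the columns and the hub set to zero. The critical points of different columns can then be chosen independently.

In each column, use Lemma 4 to choose parameters for the lower $s$ pairs so that the sine of the uppermost of their angles takes $(2p)^s$ distinct values. Give the top pair $\vartheta=0$, and couple it to the next pair with strength $p^2\delta$. By Eq. (5) with $j_v=0$ and $j_v=p$, the available angles of the top pair include

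$$
\delta\xi+O(\delta^2)\quad(\xi\in\Xi_+),\qquad\pi+\delta\xi+O(\delta^2)\quad(\xi\in\Xi_-).
$$

The sets $\Xi_\pm$ do not depend on $\delta$, and each has more than $k$ elements.

Consider a zigzag $x_0,u_1,x_1,\dots,u_n,x_n$. Call $u_r$ *weak* if $r$ is even and $r<n$, and *strong* otherwise. Give the two zigzag bonds at $u_r$ the coupling $G$ if $u_r$ is weak, and $2G$ if it is strong.

For strong sites use only the angles near 0, and put $\gamma_r=2$. For weak sites use the angles near 0 or near $\pi$, and put $\gamma_r=+1$ or $-1$ accordingly. Set $\gamma_0=\gamma_{n+1}=0$. Then $\gamma_r+\gamma_{r+1}>0$ for $0\le r\le n$.

Let $G\to\infty$ at fixed small $\delta$. Each spin $x_r$ aligns with its exchange field. The normalized measure $\Psi_\psi$ thus tends to a point mass, at the angles

$$
\phi_{x_r}=\delta y_r+O(\delta^2),\qquad y_r=\frac{\gamma_r\xi_r+\gamma_{r+1}\xi_{r+1}}{\gamma_r+\gamma_{r+1}}.\tag{7}
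$$

By Lemma 5 and (Z1), all linear combinations of these point masses belong to $\mathcal Z$.

Let $\mathcal Y\subset\mathbb R^\Gamma$ be the finite set of vectors $y$ obtained in this way. We claim that no nonzero polynomial of degree at most $k$ vanishes on $\mathcal Y$. The set $\mathcal Y$ is a Cartesian product over zigzags, so it suffices to treat one zigzag.

For fixed signs, the map $\xi\mapsto y$ in Eq. (7) is a linear bijection from $\mathbb R^n$ onto the hyperplane

$$
\sum_{r=0}^n(-1)^r(\gamma_r+\gamma_{r+1})\,y_r=0 .
$$

Each $\xi_r$ independently takes more than $k$ values. A polynomial of degree at most $k$ which vanishes at all the resulting points therefore vanishes on the whole hyperplane.

The coefficient of $y_0$ is always 2, and the remaining coefficients determine the signs. Different sign choices thus give different hyperplanes, and there are $2^{\lfloor(n-1)/2\rfloor}>k$ of them. The polynomial is divisible by more than $k$ distinct linear forms, so it is zero. This proves the claim.

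By the claim, $\mathcal Y$ contains a subset on which interpolation by polynomials of degree at most $k$ is unique. Write the corresponding points of Eq. (7) as $\delta\,y(\delta)$, where $y(\delta)\to y$. The interpolation matrix remains invertible for small $\delta$.

Hence, for each multi-index $a$ with $|a|\le k$, there are bounded coefficients $c_y(\delta)$ with

$$
\sum_yc_y(\delta)\,y(\delta)^{a'}=\mathbf 1\{a'=a\}\qquad(|a'|\le k).
$$

Taylor's formula gives

$$
\delta^{-|a|}\sum_yc_y(\delta)\,f\big(\delta\,y(\delta)\big)\longrightarrow\frac{\partial^af(0)}{a!}.
$$

Any linear combination of the left sides is a linear combination of our point masses, and so lies in $\mathcal Z$. Property (Z1) proves the Proposition. ∎

### E. Proof of Theorem 1

Let $\rho$ be any nonzero, finite, positive, ${\bf Z}_p$-invariant measure in the angles on $\Gamma$. Represent these angles in $[-\pi,\pi)$. Let $T_kf$ be the Taylor polynomial of $f$ of degree $k$ at 0, and put

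$$
\tilde\rho(f)=\int T_kf\,d\rho .
$$

By the Proposition, $\tilde\rho\in\mathcal Z$.

Suppose all $|K_{xy}|\le J_{\max}$, and put $c_3=\beta dJ_{\max}$. For real $\phi$ we have $e_{K,\tau}(\phi)\ge e^{-c_3|\Gamma|}$. For complex $|\zeta|\le2$ and $\phi\in[-\pi,\pi]^\Gamma$, we have

$$
|e_{K,\tau}(\zeta\phi)|\le e^{c_3|\Gamma|\cosh2\pi}.
$$

Cauchy's estimate in $\zeta$ now gives

$$
|T_ke_{K,\tau}-e_{K,\tau}|\le2^{-k}e^{c_3|\Gamma|\cosh2\pi}\le e^{-|\Gamma|}\,e_{K,\tau},
$$

provided $c_0$ is chosen large enough in terms of $c_3$.

This bound is uniform in $\tau$, so it survives ${\bf Z}_p$ averaging. For $0\le t\le1$, the ratio $z_{\mathcal S\tilde\rho,tK}/z_{\rho,tK}$ therefore lies within $e^{-|\Gamma|}$ of 1. Property (Z3) gives $Q(\mathcal S\tilde\rho,K)=0$. Since $\lambda$ has total variation at most 2,

$$
|Q(\rho,K)|\le4e^{-|\Gamma|}.\tag{8}
$$

Now let $O$ be real, continuous, local and ${\bf Z}_p$-invariant, with $|O|\le1$. Take $\ell$ so large that $O$ depends only on spins in $\Omega$, and let $0<\varepsilon\le1/2$. Apply Eq. (8) to $\rho_{\theta,J}$ and to the marginal of $(1+\varepsilon O)e^{-\beta H_\Omega}d\phi$. Subtracting gives

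$$
\Big|\int\lambda(d\nu)\log\big(1+\varepsilon\langle O\rangle_\nu\big)\Big|\le8e^{-|\Gamma|}.
$$

Here $\langle O\rangle_\nu$ is the thermal average after $\Omega$ is reattached to the exterior state $\nu$. Since $|\log(1+x)-x|\le x^2$ for $|x|\le1/2$,

$$
\Big|\int\lambda(d\nu)\langle O\rangle_\nu\Big|\le2\varepsilon+8e^{-|\Gamma|}/\varepsilon .
$$

Average over the axes in $\Omega$ and the couplings meeting $\Omega$, with their original distribution. The contribution of $\kappa$ becomes $\bar\mu(O)$. Because the axes are uniform, that of $\kappa^\alpha$ becomes $\bar\mu(O(\cdot-\alpha))$.

Letting $\ell\to\infty$ and then $\varepsilon\to0$ proves Eq. (2). Hence $m=0$, and Lemma 1 gives Theorem 1. ∎

### F. Proof of Theorem 2

Suppose the local averages converge in probability along an admissible sequence. Their limits define, almost surely, a zero-field Gibbs state $\mu^\theta$. Let $\tilde\mu^\theta$ be the state $\mu^{\theta+\alpha}$ with all spins rotated by $-\alpha$. This is also a Gibbs state for the axes $\theta$.

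For a finite set $B$, put

$$
U_\theta=\tfrac12\beta D\sum_{x\in B}\cos p(\phi_x-\theta_x).
$$

Let $\theta'$ be obtained from $\theta$ by replacing the axes in $B$ with prescribed values. We have $F_n(\theta')-F_n(\theta)=\log\langle e^{U_{\theta'}-U_\theta}\rangle_n$. Thus, for $V\supset B$,

$$
\mathbb E\big[\log\mu^\theta(e^{U_{\theta'}-U_\theta})\mid\theta_V\big]=g_V(\theta')-g_V(\theta).
$$

By Lemma 2, the same identity holds for $\tilde\mu^\theta$. Letting $V\uparrow\mathbb Z^d$ gives, almost surely,

$$
\mu^\theta(e^{U_{\theta'}-U_\theta})=\tilde\mu^\theta(e^{U_{\theta'}-U_\theta}).
$$

By continuity this holds for all $\theta'_B$ at once.

Expand this identity in a Fourier series in $\theta'_B$. The Fourier coefficients of $e^{(\beta D/2)\cos}$ are modified Bessel functions, none of which vanishes. Also, $e^{-U_\theta}$ is a positive function of the variables $e^{ip\phi_x}$. It follows that the two states give the same joint law to these variables.

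Average both states over ${\bf Z}_p$. Let $\Lambda$ be a cube with outer boundary $\partial\Lambda$. By the Gibbs property, the difference of the two densities on $\Lambda\cup\partial\Lambda$ is the anisotropy factor of $\Lambda$ times

$$
e^{E(\phi)}\,\eta(\phi_{\partial\Lambda}).
$$

Here $E=\beta J\sum\cos(\phi_x-\phi_y)$, summed over bonds meeting $\Lambda$, and $\eta$ is ${\bf Z}_p$-invariant. Equality of the laws of the $e^{ip\phi_x}$ says that

$$
\sum_\sigma e^{E(\phi+\sigma)}\,\eta\big((\phi+\sigma)_{\partial\Lambda}\big)=0,
$$

where $\sigma$ runs over independent shifts of the spins by multiples of $2\pi/p$.

For almost every $\phi_{\partial\Lambda}$, the exponents are trigonometric polynomials in $\phi_\Lambda$ without constant term. Comparing coefficients shows that two of them coincide only if the shifts differ by a global rotation.

Borel's theorem states that exponentials of entire functions with nonconstant pairwise differences are linearly independent. Applying it on a generic complex line gives $\eta=0$. Thus $\mu^\theta$ and $\tilde\mu^\theta$ agree on ${\bf Z}_p$-invariant observables. Averaging over $\theta$ gives Eq. (2), and so $m=0$. ∎

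## IV. DISCUSSION

For $d=3$ and $p=2$, Theorem 1 covers all finite anisotropy strengths and all positive temperatures, including those of Ref. [2]. The averaged structure factor satisfies $S(0)=o(L^3)$ as soon as an arbitrarily small fraction of the bonds has an arbitrarily narrow continuous spread. The proposed ferromagnetic phase therefore cannot be stable against isotropic nearest-neighbor exchange disorder. Our proof gives no rate of decay, so it is compatible with apparently ferromagnetic scaling for $L\le64$.

Ref. [2] explains its data by a domain wall energy $L^{d-\sigma_{dw}}$ with $\sigma_{dw}<3/2$, and suggests comparing periodic and antiperiodic boundary conditions. The disorder-averaged free energy difference cannot grow that fast, even for constant exchange.

To see this, impose a twist $\alpha$ along one axis and substitute $\phi_x\to\phi_x+\alpha x_1/L$. The induced shift of the axes does not change their law. As in Lemma 2, $\mathbb E\log Z_\alpha$ is periodic in $\alpha$, with second derivative at least $-\beta J_{\max}L^{d-2}$. Hence

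$$
T\,\big|\mathbb E\log Z_\pi-\mathbb E\log Z_0\big|\le2\pi^2J_{\max}L^{d-2}.
$$

This is the type of twist estimate used in Ref. [8], and it allows for vortex lines.

The exactly constant exchange model is not completely settled here. Theorem 2 excludes a conventional ferromagnet, in which an infinitesimal field selects a definite state. It leaves open a magnetized phase whose local averages keep changing as $h\to0$ and $L\to\infty$.

We also make no claim at $T=0$ or $D=\infty$, or for the twelve-state discretization, whose axis distribution is not rotation invariant. Our results do not decide between quasi-long-range order, spin glass order and paramagnetism at low temperature.

## V. SUMMARY

We have proved that the $XY$ model with random $p$-fold anisotropy has no long-range orientational order for $d=2,3,4$, at any $T>0$ and any finite $D\ne0$, when its nearest-neighbor exchange distribution is bounded and has infinite support. This extends the rigorous Imry–Ma phenomenon to an order parameter which is not conjugate to the disorder, without enlarging the range of the interaction or changing the pinning potential. For constant exchange, a ferromagnetic phase would require nonconvergence of the local state in a vanishing field.
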